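\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,slashed}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\slashed{D}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\widetilde{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
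\newtheorem{cor}[thm]{Corollary}

\title{Existence of Solutions of the Nonlinear Sigma Model with Gravitino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Euler--Lagrange equations of the two-dimensional nonlinear sigma model with prescribed gravitino, curvature term included, for maps from a closed spin surface of positive genus to a two-sphere with an arbitrary metric.
For an open and dense set of gravitinos, with no restriction on their size, all but finitely many homotopy classes contain a smooth solution.
At weak coupling every class does, including classes without harmonic maps.
The same holds for complex projective spaces and Grassmannians.
The solutions consist of exponentially small bubbles, held apart by a logarithmic interaction that the gravitino induces.
\end{abstract}

\maketitle

\section{Introduction}

The locally supersymmetric sigma model of \cite{BDH,DZ} couples a map from a surface to three further fields: a vector spinor, the metric of the surface, and the gravitino.
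Its analysis with commuting spinors began with the Dirac-harmonic maps of Chen--Jost--Li--Wang \cite{CJLW}, where the gravitino and the quartic curvature term are left out.
Jost--Ke{\ss}ler--Tolksdorf--Wu--Zhu \cite{JKTWZ} restored both terms.
For a closed connected spin surface $(M,g)$ with real spinor bundle $S$ of rank four, a closed Riemannian manifold $(N,h)$, and a given smooth gravitino $\chi\in\Gamma(S\otimes TM)$, their functional is
\begin{equation}\label{action}
\A(\phi,\psi;g,\chi)=\int_M |d\phi|^2+\la\psi,\D\psi\ra-4\la(\mathds{1}\otimes\phi_*)Q\chi,\psi\ra-|Q\chi|^2|\psi|^2-\frac16R^N(\psi).
\end{equation}
Here $\phi\colon M\to N$ is a map, $\psi$ is a section of $S\otimes\phi^*TN$, $Q$ projects onto the kernel of Clifford multiplication, and $R^N(\psi)=R_{ijkl}\la\psi^i,\psi^k\ra\la\psi^j,\psi^l\ra$.
A \emph{solution} is a critical point with respect to $(\phi,\psi)$.
The main theorem of \cite{JKTWZ} says that solutions with $\phi\in W^{1,2}$ and $\psi\in W^{1,4/3}$ are smooth.

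That paper leaves open whether there are nontrivial solutions.
Later work on \eqref{action} concerns conservation laws, energy quantization and regularity \cite{JKTWZ2,JWZ1,JWZ2}.
For Dirac-harmonic maps, index theory gives solutions whose map is harmonic \cite{AG}.
Examples on closed domains whose map is not harmonic, asked for in \cite{Am}, were found recently by Jost--Zhu \cite{JZ1,JZ2} and B\'ek\'esi \cite{Be}.
These constructions use that the spinor equation is linear and homogeneous.
For \eqref{action} it is a cubic equation of critical growth with the forcing term $2(\mathds{1}\otimes\phi_*)Q\chi$.
The functional is strongly indefinite and is not even in $\psi$, and its quartic term vanishes on all spinors of rank one.
We know of no earlier existence theorem for a general prescribed gravitino.

We shall prove such a theorem for a class of targets that includes those of the $O(n)$, $\CC P^n$ and principal chiral models.
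Note first that the equations are linear when $N=\R$.

\begin{Def}
A gravitino $\chi$ is \emph{nonresonant} if every solution with target $\R$ has $\phi$ constant and $\psi=0$.
It is \emph{admissible} if, in addition, $Q\chi$ has no zeros.
\end{Def}

Admissible gravitinos form an open and dense set in the $C^\infty$ topology.
In fact, if $Q\chi$ has no zeros, then $t\chi$ is admissible for all but finitely many $t$ in each bounded subset of $(0,\infty)$; see Section~\ref{sec:action}.

\begin{thm}\label{thm:main}
Let $M$ have positive genus, let $h$ be any metric on $N=S^2$, and let $\chi$ be admissible.
There is $k_0$ such that for every integer $k$ with $|k|\ge k_0$ there is a smooth solution $(\phi,\psi)$ with $\deg\phi=k$ and $\psi\not\equiv0$.
\end{thm}

The gravitino may be arbitrarily large, the conformal and spin structures are arbitrary, and the curvature of $h$ may change sign.
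At weak coupling there are no exceptional classes.

\begin{thm}\label{thm:weak}
Let $M$ and $h$ be as above and suppose that $Q\chi$ has no zeros.
There is $t_0>0$ such that, for the gravitino $t\chi$ with $0<t<t_0$, every homotopy class of maps $M\to S^2$ contains a smooth solution with $\psi\not\equiv0$.
\end{thm}

This fails for $t=0$ if one asks for harmonic maps: by Eells--Wood \cite{EW}, no map of degree $\pm1$ from a torus to a sphere is harmonic, whatever the metrics.
So Theorem~\ref{thm:weak} cannot be obtained by deforming harmonic maps.

\begin{cor}\label{cor}
Theorems~\ref{thm:main} and~\ref{thm:weak} hold for $\CC P^n$ and the complex Grassmannians with their symmetric metrics.
If $M$ has positive genus, $\chi$ is admissible and $N$ is any symmetric space of compact type, then there are smooth solutions with $\psi\not\equiv0$, with $d\phi$ of rank two somewhere, and with arbitrarily large $\int|d\phi|^2$.
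\end{cor}

The solutions are constant maps with $|k|$ small holomorphic bubbles attached.
In positive genus a bubble of size $\ep$ costs energy of order $\ep^2$, measured by the holomorphic one-forms; this is known from \cite{MRS,Sh}, see also \cite{RW}.
The gravitino forces each bubble to carry a spinor with a slowly decaying tail, which lowers the action by a multiple of $|Q\chi|^4\ep^2\log(1/\ep)$.
With $k$ bubbles the cost can be made of order $k^2\ep^2$, while the gain is of order $k\ep^2\log(1/\ep)$.
They balance when $\ep$ is exponentially small in $k$, however large $\chi$ is.
Logarithms play a similar role in the four-dimensional Brezis--Nirenberg problem \cite{BN} and for magnetic skyrmions \cite{BMS}.
The idea of taking the number of bubbles as the large parameter is due to Wei--Yan \cite{WY}, and the finite-dimensional reduction follows the general scheme of \cite{Ba,Rey}.

Two points need new arguments.
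Each bubble has eight spinorial zero modes, which only the curvature term controls.
A Bochner identity shows that this term is definite on them for every metric on $S^2$.
Moreover, there is no symmetry to fix the positions of the bubbles.
We obtain these by minimizing the energy of a logarithmic gas with variable vector charges, and must show that no charge vanishes and that no two collide.

We do not treat gravitinos that are not admissible, the finitely many remaining classes in Theorem~\ref{thm:main}, or general targets.

Sections~\ref{sec:prelim} and~\ref{sec:action} put the functional into complex form and discuss the linear model.
Section~\ref{sec:gas} introduces the energy of a configuration of bubbles.
The theorems are proved in Section~\ref{sec:exist}, apart from the separation lemma, to which the last section is devoted.

\section{Preliminaries}\label{sec:prelim}

\subsection{}
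We use the conventions of \cite{JKTWZ}.
Clifford multiplication on $S$ is skew-symmetric and $e_\alpha^2=-1$ for an oriented orthonormal frame $e_1,e_2$.
The functional is invariant under conformal changes of $g$ with a rescaling of $\psi$ and $\chi$ \cite[Section~3]{JKTWZ}, so we assume that $g$ has constant curvature.
Pointwise real inner products are written $\la\cdot,\cdot\ra$, and their integrals $(\cdot,\cdot)$.
Norms without a subscript are $L^2$ norms.

Split $S\otimes\CC=S^+\oplus S^-$, where $e_1e_2=\mp i$ on $S^\pm$.
Both summands have complex rank two.
If $N$ is an oriented surface, $\phi^*TN$ is a Hermitian line bundle, and
\[
\psi=u+w,\qquad u\in\Gamma(S^+\otimes_\CC\phi^*TN),\quad w\in\Gamma(S^-\otimes_\CC\phi^*TN).
\]
Put $\p=\nabla_{e_1}-i\nabla_{e_2}$ and $\db=\nabla_{e_1}+i\nabla_{e_2}$, and similarly $\p\phi=\phi_*e_1-i\phi_*e_2$ and $\db\phi=\phi_*e_1+i\phi_*e_2$.
We regard these as forms of type $(1,0)$ and $(0,1)$, written in unit frames.
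On $S^+$ and its twists the Dirac operator is $D=e_1\cdot\db$.
For $\db$ on functions we denote by $\Pi$ the orthogonal projection onto the cokernel and by $G$ the Green operator.
Thus $\db G=1-\Pi$, and $G\colon L^p\to W^{1,p}$ is bounded for $1<p<\infty$.
We use the same letters for $\db$ on $S^+$.

\subsection{}
A section of the kernel of Clifford multiplication has the form $Q\chi=s\otimes e_1-e_1e_2s\otimes e_2$.
Write $s=s_++s_-$ with $s_\pm\in S^\pm$, so that $4|s_\pm|^2=|Q\chi|^2$.
Then
\[
2(\mathds{1}\otimes\phi_*)Q\chi=2s_+\otimes\db\phi+2s_-\otimes\p\phi=:Y^*\db\phi+X\p\phi .
\]
This defines complex linear bundle maps $X$ and $Y$, and
\[
X^*X=YY^*=m:=|Q\chi|^2 .
\]
\emph{From now on $m>0$ everywhere.}
We set $A=m+Y^*Y$, $\|u\|_A^2=(Au,u)$ and $\|w\|_m^2=(mw,w)$.
The spinor equation is
\begin{equation}\label{spinoreq}
\D\psi=m\psi+\tfrac13SR(\psi)+Y^*\db\phi+X\p\phi,
\end{equation}
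with $SR$ cubic in $\psi$ \cite[Theorem~1.1]{JKTWZ}.
Hence $\psi\not\equiv0$ for every solution with nonconstant $\phi$.

\subsection{}\label{ss:geod}
A totally geodesic isometric immersion $N\to N'$ carries solutions to solutions.
Indeed, all terms of the Euler--Lagrange equations \cite[Theorem~1.1]{JKTWZ} are visibly tangent to $N$ and intrinsic, except the one containing $\nabla R$.
Its normal part is made of terms $(\nabla_\nu R)(v_1,v_2,v_3,v_4)$ with $\nu$ normal and the $v_j$ tangent.
The second Bianchi identity expresses these by tangential derivatives of $R$ with exactly one normal argument, and those vanish.

\section{The Action Functional}\label{sec:action}

\subsection{}
Let $N$ be a closed oriented surface with Gauss curvature $K$, and let $\deg\phi=k$.
We have $\|d\phi\|^2=\|\db\phi\|^2+2k\Area(N)$ and $(\psi,\D\psi)=2(Du,w)$.
For the gravitino $t\chi$, completing a square gives
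\begin{equation}\label{complexform}
\begin{split}
\A-2k\Area(N)={}&\|\db\phi-tYu\|^2+2(Du-tX\p\phi,w)\\
&-t^2\|u\|_A^2-t^2\|w\|_m^2-\frac16\int_MR^N(\psi).
\end{split}
\end{equation}
The two first order expressions are commuting analogues of the equations for super $J$-holomorphic curves \cite{KSY}.
In an orthonormal frame of $\phi^*TN$ one has $R^N(\psi)=2K\det\la\psi^i,\psi^j\ra$.
If $w=0$, then $\psi^2=e_1e_2\psi^1$, and so
\begin{equation}\label{quartic}
\tfrac16R^N(u)=\tfrac1{12}K|u|^4 .
\end{equation}

\subsection{}
Away from the bubbles we shall meet the action with target $\CC$ and with sources $a,b,f$:
\begin{equation}\label{Q}
\cQ(\Xi,U,W)=\|a+\db\Xi-tYU\|^2+2(b+DU-tX\p\Xi,W)-t^2\|f+U\|_A^2-t^2\|W\|_m^2 .
\end{equation}
For small $|\tau|$ define $p_\tau$ by $1/p_\tau=1/p-\tau$, and put
\[
\cX_\tau=\Big\{(\Xi,U,W)\in W^{1,2_\tau}(M,\CC)\times W^{1,(4/3)_\tau}(S^+)\times L^{4_\tau}(S^-):\ \int_M\Xi=0\Big\}.
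\]

\begin{lemma}\label{lem:flat}
\emph{(i)} If $t\chi$ is nonresonant, the Hessian of $\cQ$ is an isomorphism $\cX_\tau\to\cX_{-\tau}^*$.
The critical value of $\cQ$ is $\cB_t(a,b,f)-t^2\|f\|_A^2$, where $\cB_t$ extends to a bounded quadratic form on $L^{4/3}$.

\emph{(ii)} For small $t>0$ the gravitino $t\chi$ is nonresonant and the inverse of the Hessian has norm $O(t^{-2})$.
If $\|(a,b,f)\|_{L^{4/3}}\le1$, then
\[
\|\Pi a\|^2-Ct^2\le\cB_t(a,tb,tf)\le C .
\]

\emph{(iii)} If $M$ has positive genus and $\chi$ is admissible, then $\cB_1(a,b,0)>0$ for some smooth $a,b$.
\end{lemma}

\begin{proof}
(i) Order the unknowns as $(W,\Xi,U)$ and the variations as $(U,\Xi,W)$.
Modulo compact operators the Hessian is then triangular, with diagonal $D^*$, $\db^*\db$, $D$.
So it is Fredholm of index zero.
Its kernel is smooth and consists of the solutions with target $\CC=\R\oplus\R$, which are trivial.
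Replacing $\Xi$ by $\Xi-Ga$ changes the sources to $(\Pi a,\,b+tX\p Ga,\,f)$.
For $a,b,f\in L^{4/3}$ the linear terms are now bounded on $\cX_0$.

(ii) Use the sources $(a,tb,tf)$ and substitute $U=t^{-1}U_0+tU_1$ and $W=t^{-1}W_1$, where $U_0\in\ker D$ and $U_1\perp\ker D$.
Then $\cQ+t^4\|f\|_A^2$ becomes a polynomial in $t^2$.
Its value at $t=0$ is
\[
\|a+\db\Xi-YU_0\|^2+2(b+DU_1-X\p\Xi,W_1)-\|U_0\|_A^2-\|W_1\|_m^2 .
\]
The Hessian of this form is again Fredholm of index zero.
Testing an element of its kernel with $(\Xi,U_1,-U_0,-W_1)$ gives $\|\db\Xi\|^2+\|U_0\|_m^2+\|W_1\|_m^2=0$, and then $DU_1=0$.
So the rescaled Hessian is uniformly invertible for small $t$.
After the shift by $Ga$ we see that the critical value is bounded and differs by $O(t^2)$ from that at $t=0$.
At $t=0$ the form is concave in $(U_0,W_1)$.
Setting these variables to zero at the critical point shows that the critical value is at least $\|a+\db\Xi\|^2\ge\|\Pi a\|^2$.

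(iii) Choose $y\ne0$ with $\db^*y=0$, and put $U=-Y^*y/(2m)$, $a=y+YU$, $b=-DU$.
Since $AY^*=2mY^*$, the point $(0,U,0)$ is critical.
The critical value is $\|y\|^2-\|U\|_A^2=\frac12\|y\|^2$.
\end{proof}

The section $Q\chi$ takes values in a bundle of rank four over a surface, so having no zeros is an open and dense condition.
Nonresonance is open by (i).
By (ii) and the analytic Fredholm theorem, each bounded subset of $(0,\infty)$ contains only finitely many $t$ for which $t\chi$ is resonant.
This proves the assertions about admissibility made in the introduction.

\section{The Energy of a Configuration of Bubbles}\label{sec:gas}

From now on $M$ has positive genus, $N=(S^2,h)$ and $k\ge1$.
We treat two regimes together:
\begin{enumerate}
\item[(I)] $\chi$ is admissible, $t=1$, and $k$ is large;
\item[(II)] $t$ is small and $k$ is arbitrary.
\end{enumerate}
In both, $\lambda:=k/t^4\ge k$ is large.
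Constants, including those implicit in $O$, $\lesssim$ and $\asymp$, do not depend on $k$ or $t$.

\subsection{}
For $z\in M$ let $\zeta$ be a holomorphic coordinate centered at $z$ in which $g$ is rotationally symmetric and equals $|d\zeta|^2$ at $z$.
Radial parallel transport, multiplied by a radial function, trivializes $S^+$ holomorphically near $z$.
Let $\eta(|\zeta|)$ be a cutoff function of fixed small radius, equal to $1$ near $0$.
Using the Cauchy transform and subtracting an affine holomorphic section, we find a local section $\sigma$ of $S^+$, depending smoothly on $z$, with
\[
D\sigma=X\p\zeta,\qquad \sigma=\sigma_1\bar\zeta+O(|\zeta|^2),\qquad|\sigma_1|^2=m(z).
\]
A \emph{charge} at $z$ is a pair $q=(c,\gamma)\in\CC\times S_z^+$.
We associate with it
\[
\theta_q=\eta\,\frac c\zeta,\qquad V_q=\eta\Big(\frac\gamma\zeta-\frac{c\,\sigma}{\zeta^2}\Big),\qquad
|q|^2=2\pi\big(\la A\gamma,\gamma\ra+|c|^2\la A\sigma_1,\sigma_1\ra\big).
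\]
A rotation of $\zeta$ changes $c$ and $\gamma$ by phases, so the charges form a Hermitian vector bundle over $M$.
We compare nearby charges in a smooth unitary frame.

On $M\setminus\{z\}$ define
\[
a_q=\db\theta_q,\qquad b_q=DV_q-X\p\theta_q .
\]
These vanish near $z$, and we extend them smoothly.
If the derivatives are taken in the sense of distributions, Dirac masses at $z$ appear in addition, with coefficients that are fixed nonzero multiples of $c$ and $e_1\cdot\gamma$.
The term $\sigma\,\p_\zeta(c/\zeta)$ contributes no mass, because $\sigma(0)=\p_\zeta\sigma(0)=0$.

Let $r=e^{-\kappa\lambda}$, where $\kappa\in(0,1)$ is fixed below, and let $V_q^r$ be $V_q$ set to zero on $\{|\zeta|<r\}$.
For charges at distance $d$,
\begin{equation}\label{log}
(AV_q^r,V_{q'}^r)=\la q,q'\ra\log\frac1{\max(d,r)}+O(|q||q'|).
\end{equation}
Indeed, the disc of radius $2\max(d,r)$ contributes $O(|q||q'|)$.
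Outside it the two centers may be identified and the coefficients frozen, with an error of the same size.
Finally, $1/\zeta$ and $\bar\zeta/\zeta^2$ are orthogonal on circles.

If $q$ is moved by at most $s\ge r$, then $V_q^r$ changes by $O(|q|s|\zeta|^{-2})$ on $\{|\zeta|>2s\}$, and by $O(|q|s)$ in $L^1$ on the remaining disc.
Consequently, for $r\le s\le d/4$,
\begin{equation}\label{move}
(AV_q^r,V_{q'}^r)\ \text{ changes by }\ O\big(|q||q'|(s/d)^{1/2}\big).
\end{equation}

\subsection{}
Identify $N$ conformally with the round sphere.
For $o\in N$ let $\theta\colon N\to\CC\cup\{\infty\}$ be the stereographic coordinate centered at $o$, scaled so that
\[
h=\varrho(\theta)^2|d\theta|^2,\qquad\varrho(0)=1 .
\]
Uniformly in $o$ we have $\varrho\asymp(1+|\theta|^2)^{-1}$ and $|\p_\theta\log\varrho|\le C$.

A \emph{particle} is a triple $x=(z,q,\beta)$, where $q=(c,\gamma)$ is a charge at $z$ with $c\ne0$, and $\beta\in S_z^+$.
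It stands for the bubble $\theta=c/\zeta$ with the spinor $t\,\mathcal U\p_\theta$, where
\[
\mathcal U=\frac\gamma\zeta+\frac{c\beta}{\zeta^2}-\frac{c\,\sigma_1\bar\zeta}{\zeta^2}.
\]
The parameters $\gamma$ and $\beta$ are the zero modes.
Define the \emph{self-energy}, using Lebesgue measure in $\zeta$, by
\begin{equation}\label{self}
\ell(x)=\lim_{R\to\infty}\Big\{\int_{|\zeta|<R}\Big(\varrho^2\la A(z)\mathcal U,\mathcal U\ra+\frac{K\varrho^4}{12}|\mathcal U|^4\Big)-|q|^2\log\frac R{|q|}\Big\},
\end{equation}
where $K$ and $\varrho$ are evaluated at $c/\zeta$.
It is continuous in $(o,x)$ and positively homogeneous of degree two in $(q,\beta)$.

\begin{lemma}\label{lem:self}
We have $\ell(x)\ge C^{-1}(|q|^4+|\beta|^4)/|c|^2-C|q|^2$.
If $\beta=0$, then $\ell(x)\le C|q|^4/|c|^2$.
\end{lemma}

\begin{proof}
Let $|q|=1$.
In the variable $\theta=c/\zeta$ the quartic term is
\[
\frac1{12|c|^2}\int_\CC K\varrho^4\,\big|\gamma+\beta\theta-c\,\sigma_1\bar\zeta/\zeta\big|^4 .
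\]
Take components in a unitary basis of $S_z^+$.
The vector fields $Z_{jl}=(\gamma_j+\beta_j\theta)(\gamma_l+\beta_l\theta)\p_\theta$ are holomorphic on all of $N$, so they satisfy the Bochner identity $\nabla^*\nabla Z_{jl}=KZ_{jl}$.
Therefore
\[
\int_\CC K\varrho^4|\gamma+\beta\theta|^4=\sum_{j,l}\int_NK|Z_{jl}|^2=\sum_{j,l}\int_N|\nabla Z_{jl}|^2\asymp|\gamma|^4+|\beta|^4,
\]
since $S^2$ has no nonzero parallel vector field.
By Young's inequality the quartic term is at least $C^{-1}(|\gamma|^4+|\beta|^4)/|c|^2-C$.
For $\beta=0$ it is at most $C/|c|^2$.

The renormalized quadratic term is at least $-\log(1+|\beta|)-C$, as one sees by discarding the disc $|\zeta|<1+|\beta|$.
For $\beta=0$ it is at most $C+C\,|\!\log|c||$.
Since $|c|+|\gamma|\asymp1$, both claims follow.
\end{proof}

\subsection{}
A \emph{configuration} $\mathbf x=(o,x_1,\dots,x_k)$ consists of a point of $N$ and $k$ particles, up to rotations of the coordinates $\theta$ and $\zeta$.
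For now the positions may coincide.
We abbreviate $V_i=V_{q_i}$, and so on.
Define
\[
\begin{split}
\cN&=\Big\|\sum_iV_i^r\Big\|_A^2-t^{-4}\cB_t\Big(\sum_i(a_i-t^2YV_i),\,t\sum_ib_i,\,t\sum_iV_i\Big)\\
&=:\Big\|\sum_iV_i^r\Big\|_A^2+\sum_{i,j}B(q_i,q_j).
\end{split}
\]
As an element of $L^{4/3}$, $V_q$ depends H\"older continuously on the position of $q$.
Lemma~\ref{lem:flat} thus shows that the symmetric bilinear kernel $B$ satisfies
\begin{equation}\label{B}
\|B\|_{C^{1/4}(M\times M)}\le C\lambda/k .
\end{equation}
The \emph{energy} and the \emph{mass} of the configuration are
\begin{equation}\label{E}
\cE(\mathbf x)=\sum_i\Big(|q_i|^2\log\frac r{|q_i|}+\ell(x_i)\Big)+\cN,\qquad \mu(\mathbf x)=\sum_i|q_i|^2 .
\end{equation}
Let $s\mathbf x$ be obtained by multiplying all $(q_i,\beta_i)$ by $s>0$.
Then $\cE(s\mathbf x)=s^2(\cE(\mathbf x)-\mu(\mathbf x)\log s)$.
We set
\[
L=-\frac1k\inf_{\mu=k}\cE,\qquad H=\cE+L\mu+\frac\mu2\log\frac\mu k .
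\]
The number $L$ is finite by the first estimate in the next proof.
The function $H$ is homogeneous of degree two.
Hence $H\ge0$ on all configurations, and its infimum on $\{\mu=k\}$ is zero.

\begin{lemma}\label{lem:L}
There is $C_0\ge1$, independent of $\kappa$, such that $\lambda/C_0\le L\le C_0\lambda$ once $k$ is large in regime \emph{(I)}, or $t$ is small in regime \emph{(II)}.
\end{lemma}

\begin{proof}
If $\mu=k$, Lemma~\ref{lem:self} and \eqref{B} give $\cE\ge-\kappa\lambda k-k\log k-Ck-C\lambda k$.
This is the upper bound.
Since $H\ge0$, the lower bound follows once we find a configuration with $\mu\asymp k$ and $\cE\le-\lambda k/C$.
We use particles with $\beta=0$ and $|c|\asymp|q|\asymp1$.
For these, $|q|^2\log(r/|q|)+\ell+\|V_q^r\|_A^2=O(1)$.

In regime (II), choose a point where some holomorphic one-form does not vanish, and let $q=(1,0)$ there.
The distribution $\db\theta_q$ is annihilated by $\Pi$ and its Dirac mass is not, so $\Pi a_q\ne0$.
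Place $k$ copies of $q$ independently and uniformly in a small fixed disc around this point.
Then $\|\Pi\sum a_i\|\gtrsim k$, and Lemma~\ref{lem:flat}(ii) gives $\sum B(q_i,q_j)\le-k^2/(Ct^4)$.
By \eqref{log} the other terms of $\cE$ have expectation $O(k^2)$.

In regime (I), take $a,b$ from Lemma~\ref{lem:flat}(iii).
Let $\mathfrak q$ be the smooth field of charges whose Dirac masses have densities $-a$ and $-b$.
Write $\theta_{\mathfrak q}=\int_M\theta_{\mathfrak q(z)}\,dz$, and likewise $V_{\mathfrak q},a_{\mathfrak q},b_{\mathfrak q}$.
Then
\[
a_{\mathfrak q}=a+\db\theta_{\mathfrak q},\qquad b_{\mathfrak q}=b+DV_{\mathfrak q}-X\p\theta_{\mathfrak q},
\]
and in particular $\theta_{\mathfrak q}$ and $V_{\mathfrak q}$ are smooth.
Shifting $(\Xi,U)$ by $(\theta_{\mathfrak q},V_{\mathfrak q})$ in \eqref{Q} gives
\[
\|V_{\mathfrak q}\|_A^2-\cB_1(a_{\mathfrak q}-YV_{\mathfrak q},b_{\mathfrak q},V_{\mathfrak q})=-\cB_1(a,b,0)<0 .
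\]
The left side is the double integral of $(AV_{\mathfrak q(z)},V_{\mathfrak q(z')})+B(\mathfrak q(z),\mathfrak q(z'))$.
It remains negative after a uniformly small measurable change of $\mathfrak q$ that bounds $|c|$ from below.
Now choose $z_1,\dots,z_k$ independently and uniformly in $M$, with $q_i=\mathfrak q(z_i)$.
As $k\to\infty$ we have $r\to0$.
By \eqref{log} and dominated convergence, the expectation of $\cE/k^2$ tends to a negative constant.
\end{proof}

We fix $\kappa=1/(10C_0)$, so that $\log(1/r)\le L/10$, and put
\[
\ep=e^{-L},\qquad \cK=\{\mu=k,\ H\le1\}.
\]
The following lemma will be proved in Section~\ref{sec:sep}.

\begin{lemma}\label{lem:sep}
Let $0<\delta<\kappa$.
For large $\lambda$, every configuration in $\cK$ satisfies
\[
|c_i|\ge\lambda^{-1},\qquad|q_i|+|\beta_i|\le\lambda,\qquad\dist(z_i,z_j)\ge e^{-\delta\lambda}\quad(i\ne j).
\]
In particular $\cK$ is compact.
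\end{lemma}

\section{Existence of Solutions}\label{sec:exist}

In this section $\mathbf x=\ep e^v\mathbf x'$ with $\mathbf x'\in\cK$ and $|v|\le2$.
The number $\delta>0$ is small and fixed.
We write $f=\cO(f')$ if $|f|\le\ep^{-C\delta}f'$ for large $\lambda$, where $C$ is independent of $\delta$; the threshold for $\lambda$ may depend on $\delta$.
By Lemma~\ref{lem:L}, fixed powers of $k$, $1/t$, $\lambda$ and $e^{\delta\lambda}$ are $\cO(1)$.
Finitely many such constants $C$ will occur.
We choose $\delta$ so small that each term $\cO(\ep^\alpha)$ with $\alpha>0$ below tends to zero.

\subsection{}
Define $\phi_0$ and $u_0$ by
\[
\theta\circ\phi_0=\theta_0:=\sum_i\theta_i,\qquad
u_0=t\sum_i\Big(V_i+\eta(|\zeta_i|)\frac{c_i\beta_i}{\zeta_i^2}\Big)\p_\theta .
\]
The map $\phi_0$ is smooth of degree $k$.
The spinor $u_0$ is smooth because $\p_\theta$ vanishes to second order at $\theta=\infty$.
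Put $\varrho_0=\varrho(\theta_0)$ and
\[
\omega=\frac{\ep}{\ep+\dist(\cdot,\{z_1,\dots,z_k\})},\qquad\text{so that}\qquad\|\omega\|_{L^p}=\cO(\ep^{\min(1,2/p)}).
\]
The connection form of $\phi_0^*TN$ in the frame $\p_\theta$ is $2(\p_\theta\log\varrho)(\theta_0)\,d\theta_0$.
Its $(0,1)$ part is $\cO(\ep)$.
The definitions and Lemma~\ref{lem:sep} give the pointwise bounds
\begin{equation}\label{bounds}
\begin{gathered}
|d\phi_0|=\cO(\omega^2/\ep),\qquad|u_0|+|\varrho_0-1|=\cO(\omega),\\
|\db\phi_0|+|Du_0-tX\p\phi_0|=\cO(\ep).
\end{gathered}
\end{equation}
In particular $\|d\phi_0\|_{L^{2_\delta}}=\cO(1)$, $\|u_0\|_{L^{2_\delta}}=\cO(\ep)$ and $\|u_0\|_{L^{4_\delta}}=\cO(\ep^{1/2})$.

Near $z_i$ let $y=\zeta_i/c_i$, and call $\{|y|<1\}$ the $i$-th \emph{core}.
We use the frame $\mathbf e_i=y^{-2}\p_\theta$ on this core and the frame $\p_\theta$ outside the cores.
These frames are smooth, have length $\asymp1$, and have connection forms $\cO(\omega^2/\ep)$.
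For a section $\xi=\Xi\p_\theta$ we write $\hat\xi=\varrho_0\Xi$, so that $|\hat\xi|=|\xi|$.
Fix a radial bump function $\rho\ge0$ in the unit disc.
If $\xi=\widetilde\Xi\mathbf e_i$ on the $i$-th core, its \emph{moments} there are $\int\rho\,\widetilde\Xi$ and $\int\rho\,\bar y\,\widetilde\Xi$, integrated in $y$.
The same notation applies to spinors and forms along $\phi_0$.
Sobolev norms along $\phi_0$ are covariant.
By Kato's inequality, the Sobolev constants are uniform.

The next lemma removes the bubbles from the linear problem.

\begin{lemma}\label{lem:transplant}
Let $F=\CC$ and $p=2_{\pm\delta}$, or $F=S^+$ and $p=(4/3)_{\pm\delta}$.
There is an isomorphism $I$ from $W^{1,p}(F)$ onto the space of sections in $W^{1,p}(F\otimes\phi_0^*TN)$ with vanishing moments.
It is given by a formula independent of $p$, and $I$ and $I^{-1}$ have norm $\cO(1)$.
If $\|\Xi\|_{W^{1,p}}\le1$, then
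\[
\|\widehat{\db I\Xi}-\db\Xi\|_{L^p}+\|\widehat{I\Xi}-\Xi\|_{L^{2_\delta}}=\cO(\ep^{1/2}).
\]
For $F=\CC$, also $\|\widehat{\p I\Xi}-\p\Xi\|_{L^{(4/3)_\delta}}=\cO(\ep^{1/2})$.
\end{lemma}

\begin{proof}
Work near one core, in the holomorphic trivialization of $F$.
Let $\mathcal C$ be the Cauchy transform in $y$.
For $f\in L^p$ supported in the unit disc put
\[
Tf=\mathcal C\big((1-y^2)f\big)-\alpha_0-\alpha_1y,
\]
where $\alpha_0,\alpha_1$ are chosen so that the moments of $y^2\mathcal Cf+Tf$ vanish.
Given $\Xi$, let $f_i$ be the restriction of $\p_{\bar y}\Xi$ to the $i$-th core, and set
\[
I_1\Xi=\Xi\p_\theta+\sum_i\eta_i'\,(Tf_i)\,\mathbf e_i .
\]
Here the $\eta_i'$ are cutoff functions at scale $e^{-\delta\lambda}$ with disjoint supports.

On the core, $I_1\Xi$ has the component $y^2\Xi+Tf_i$, whose $\bar y$-derivative is $f_i$.
Its moments vanish, because a holomorphic function has vanishing moments exactly when it is divisible by $y^2$.
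Conversely, let $\widetilde\Xi$ have vanishing moments and put $f=\p_{\bar y}\widetilde\Xi$ on the core.
Then $\widetilde\Xi-Tf-y^2\mathcal Cf$ is holomorphic and divisible by $y^2$.
So $\Xi=y^{-2}(\widetilde\Xi-\eta_i'Tf)$ lies in $W^{1,p}$, and this formula inverts $I_1$.

The operators just used are fixed bounded operators in the variable $y$.
H\"older's and Sobolev's inequalities give $\|\ep^{-1}\omega^2\Xi\|_{L^p}=\cO(1)\|\Xi\|_{W^{1,p}}$, also for sections along $\phi_0$.
This controls the connection forms and the terms of order zero after rescaling.
For $|y|>1$ the function $y^{-2}Tf_i$ is holomorphic.
If $\|\Xi\|_{W^{1,p}}\le1$, it is $\cO(\ep^{1-2/p}|y|^{-1})$ for $|y|>2$.
Hence $I_1^{\pm1}=\cO(1)$.
It also follows that the errors from $d\eta_i'$ are $\cO(\ep^{2-2/p})=\cO(\ep^{1/2})$.
The terms $\eta_i'(Tf_i)\mathbf e_i$ have size $\cO(\ep^{1/2})$ in $L^{2_\delta}$, and for $F=\CC$ also in $W^{1,(4/3)_\delta}$.
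By \eqref{bounds}, the passage from $\Xi$ to $\Xi\p_\theta$ causes errors of this size in the same norms.
Thus $I_1$ has all the required properties, except that
\[
\widehat{\db I_1\Xi}=j\,\db\Xi+\cO(\ep^{1/2})\quad\text{in }L^p,
\]
where $j=\varrho_0y^{-2}$ on the cores and $j=\varrho_0$ elsewhere.

We have $|j|\asymp1$ and $j-1=\cO(\omega)$.
Put $I_2\Xi=\Xi+G\big((j^{-1}-1)\db\Xi\big)$.
By H\"older's inequality, $(j^{-1}-1)\db\Xi$ is $\cO(\ep^{1/2})$ in $L^{1_\delta}$, and for $F=\CC$ in $L^{(4/3)_\delta}$.
So $\db I_2\Xi=j^{-1}\db\Xi+\cO(\ep^{1/2})$, and $I_2\Xi-\Xi$ is $\cO(\ep^{1/2})$ in the weaker norms above.
The same formula with $j$ in place of $j^{-1}$ gives a two-sided inverse of $I_2$ up to $\cO(\ep^{1/2})$.
Therefore $I=I_1I_2$ is as required.
\end{proof}

\subsection{}
We can now reduce the equations to a finite-dimensional problem.

\begin{prop}\label{prop:red}
There is a family of pairs $\Psi(\mathbf x)=(\phi,\psi)$ with $\deg\phi=k$, depending smoothly on $\mathbf x$, such that $\mathcal F(\mathbf x)=\A(\Psi(\mathbf x))-2k\Area(N)$ has the following properties.
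\begin{enumerate}
\item[(a)] $\mathcal F=-t^4\cE+\cO(\ep^{2+\nu})$, where $\nu=\kappa/C_0$.
\item[(b)] $\p_v^j\mathcal F=\cO(\ep^2)$ for $0\le j\le3$.
\item[(c)] If $\mathbf x$ is a critical point of $\mathcal F$, then $\Psi(\mathbf x)$ is a smooth solution.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: Expansion of the action.}
Write $\phi=\exp_{\phi_0}\xi$ and $\psi=P(u_0+u_1+w)$, where $P$ is parallel transport along the geodesics of this chart.
We measure $(\xi,u_1,w)$ in the covariant version of the norm of $\cX_\delta$.
The Jacobi equation gives
\[
P^{-1}d\phi=d\phi_0+\nabla\xi+E,\qquad P^{-1}\nabla P=\nabla+\Omega .
\]
Here $E$ and $\Omega$ are linear in $(d\phi_0,\nabla\xi)$, with coefficients that are smooth in $(\phi_0,\xi)$ and vanish at $\xi=0$ to second and first order, respectively.
By \eqref{complexform} and \eqref{quartic},
\[
\A-2k\Area(N)=\cQ_{\mathbf x}(\xi,u_1,w)-\frac1{12}\int_MK(\phi_0)|u_0|^4+\cR .
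\]
The term $\cQ_{\mathbf x}$ is \eqref{Q} for sections along $\phi_0$, with the sources
\[
a=\db\phi_0-tYu_0,\qquad b=Du_0-tX\p\phi_0,\qquad f=u_0 .
\]
The remainder $\cR$ consists of the terms containing $E$ or $\Omega$, and of the quartic term minus its value at the origin.

On the ball of radius $\ep^{3/4}$ we claim that
\begin{equation}\label{rem}
\cR(0)=0,\qquad d\cR(0)=\cO(\ep^{3/2}),\qquad d^2\cR=\cO(\ep^{1/2}),
\end{equation}
and that higher differentials are $\cO(1)$.
In these bounds one argument may be measured in $\cX_{-\delta}$.

To see this, give $d\phi_0$ and $\nabla\xi$ weight $1$, spinors weight $\frac12$, and $\xi$ weight $0$.
These quantities lie in $L^{2_\delta}$, $L^{4_\delta}$ and $L^\infty$, respectively.
Each term of $\cR$ has weight at most $2$, and if its weight is $2$ it has at least two factors of positive weight.
So H\"older's inequality still applies when one factor lies only in $L^{2_{-\delta}}$, $L^{4_{-\delta}}$ or $L^{1/\delta}$.
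After two differentiations each term retains one of the factors $\db\phi_0,u_0,\xi,\nabla\xi,u_1,w$, and these have norm $\cO(\ep^{1/2})$.
Only the quartic term contributes to $d\cR(0)$, and it retains at least three factors $u_0$.
This proves the claim.

\textbf{Step 2: Construction of $\Psi$.}
Let $\cS_{\pm\delta}$ be the space of triples $(\xi,u_1,w)$ with the regularity of $\cX_{\pm\delta}$, such that $\xi$ and $u_1$ have vanishing moments and $\int\varrho_0\hat\xi=0$.
We identify $\cX_{\pm\delta}$ with $\cS_{\pm\delta}$ by
\[
\xi=I(\Xi-\mathrm{const}),\qquad u_1=IU,\qquad \hat w=W,
\]
where the constant is $\cO(\ep^{1/2})$ times the norm of $\Xi$.
By Lemma~\ref{lem:transplant}, $\cQ_{\mathbf x}$ becomes the form \eqref{Q} with sources $(\hat a,\hat b,\hat u_0)$, up to $\cO(\ep^{1/2})$ in its Hessian and $\cO(\ep^{3/2})$ in its linear part.
The linear part itself is $\cO(\ep)$.
By Lemma~\ref{lem:flat}, the Hessian $\cS_\delta\to\cS_{-\delta}^*$ has an inverse of norm $\cO(1)$.

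In view of \eqref{rem}, the contraction principle gives a unique critical point of $\A|_{\cS_\delta}$ in the ball of radius $\ep^{3/4}$.
It has norm $\cO(\ep)$, and it defines $\Psi(\mathbf x)$.
The dependence on $\mathbf x$ is smooth by the implicit function theorem, and
\begin{equation}\label{F1}
\mathcal F=\cB_t(\hat a,\hat b,\hat u_0)-t^2\|u_0\|_A^2-\frac1{12}\int_MK(\phi_0)|u_0|^4+\cO(\ep^{5/2}).
\end{equation}

\textbf{Step 3: Proof of (a).}
The triple $(\hat a,\hat b,\hat u_0)$ differs from $\sum_i(a_i-t^2YV_i,\,tb_i,\,tV_i)$ by $\cO(\ep^{3/2})$ in $L^{4/3}$.
Indeed, the difference is $\cO(\omega^2)$ outside the cores and $\cO(|y|^{-1})$ on them.
So the first term in \eqref{F1} is $-t^4\sum B(q_i,q_j)+\cO(\ep^{5/2})$.

The discs $\{|\zeta_i|<r\}$ are disjoint since $\delta<\kappa$.
Outside them $\hat u_0=t\sum V_i+\cO(\omega^2)$.
On the $i$-th disc,
\[
\hat u_0=t\varrho(c_i/\zeta_i)\,\mathcal U_i+\cO(\ep),\qquad K(\phi_0)=K(c_i/\zeta_i)+\cO(\ep),\qquad\sum_jV_j^r=\cO(\ep).
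\]
Freezing $A$ and the metrics on this disc costs $\cO(\ep^2r)$.
Taking $R=r$ in \eqref{self} instead of the limit costs $\cO(\ep^3/r)$.
Hence
\[
\begin{split}
t^2\|u_0\|_A^2+\frac1{12}\int_MK(\phi_0)|u_0|^4
={}&t^4\Big\|\sum_iV_i^r\Big\|_A^2+t^4\sum_i\Big(|q_i|^2\log\frac r{|q_i|}+\ell(x_i)\Big)\\
&+\cO(\ep^2r+\ep^3/r).
\end{split}
\]
Since $\ep^{1/10}\le r\le\ep^\nu$, this proves (a).

\textbf{Step 4: Proof of (b).}
Changing $v$ composes $\phi_0$ with the flow of the smooth holomorphic vector field $\theta\p_\theta$.
Identify the bundles $\phi_0^*TN$ by parallel transport along this flow.
Then $d\phi_0$, $\db\phi_0$, and the parts of $u_0$ with and without $\beta$ are multiplied by smooth functions of $(v,\phi_0)$.
The connection changes by a term linear in $d\phi_0$ with such coefficients.
Thus the $v$-derivatives of these quantities, and of the explicit residual $b$, satisfy the bounds \eqref{bounds} as well.

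The functionals defining $\cS_{\pm\delta}$ have right inverses, given by bump sections on the cores and by $\p_\theta$.
The functionals, these inverses and their $v$-derivatives have norm $\cO(1)$.
So the spaces $\cS_{\pm\delta}$ for nearby $v$ can be identified by maps whose $v$-derivatives are $\cO(1)$.

The estimates of Step~1 now apply to every $v$-derivative of fixed order of $\A-2k\Area(N)$.
At the critical point it has value $\cO(\ep^2)$, first differential $\cO(\ep)$, and higher differentials $\cO(1)$.
Implicit differentiation shows inductively that the $v$-derivatives of the critical point are $\cO(\ep)$.
The chain rule gives (b).

\textbf{Step 5: Proof of (c).}
At a critical point of $\mathcal F$, the differential of $\A$ vanishes on $\cS_\delta$ and on the image of $d\Psi$.
The codimension of $\cS_\delta$ is $2+12k$, which is the number of parameters.
So it suffices to show that the defining functionals of $\cS_\delta$ are independent on the image of $d\Psi$.

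Multiply the spinor moments on the $i$-th core by $|c_i|^{1/2}$, so that they have norm $\asymp1$ on $L^4$.
Vary $o$ with unit speed, $z_i$ and $c_i$ with speed $|c_i|$, and $\gamma_i$ and $\beta_i$ with speed $|c_i|^{1/2}/t$.
The constraints hold identically in $\mathbf x$ and involve no derivatives of $\xi$ or $u_1$.
Differentiating them shows that the functionals take the same values on $d\Psi$ as on the variation of $(\phi_0,u_0)$, up to $\cO(\|\xi\|_{L^\infty}+\|u_1\|_{L^4})=\cO(\ep)$.

On the $i$-th core the variations of $z_i,c_i$ change $\phi_0$, to leading order, by multiples of $\mathbf e_i$ and $y\mathbf e_i$.
Those of $\beta_i,\gamma_i$ change $u_0$ in the same way and leave $\phi_0$ fixed.
Order the functionals as (mean, moments of $\xi$, moments of $u_1$) and the parameters as $(o,\,(z,c),\,(\beta,\gamma))$.
The resulting matrix is
\[
\begin{pmatrix}J_1&0&0\\ \cO(1)&J_2&0\\0&0&J_3\end{pmatrix}+\cO(\ep^{1/2}),
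\]
where $J_2,J_3$ are block diagonal with one block for each particle, and all $J_l$ have bounded inverses.
This matrix is invertible.

Thus $\Psi(\mathbf x)$ is a weak solution with $\phi\in W^{1,2}$ and $\psi\in L^4$.
Equation~\eqref{spinoreq} gives $\psi\in W^{1,4/3}$, and \cite[Theorem~1.2]{JKTWZ} gives smoothness.
\end{proof}

\subsection{}
We now prove Theorems~\ref{thm:main} and~\ref{thm:weak}.
By the scaling law for $\cE$,
\[
\ep^{-2}\cE(\ep e^v\mathbf x')=e^{2v}\big(H(\mathbf x')-kv\big).
\]
For $\mathbf x'\in\cK$ this function of $v\in[-2,2]$ has exactly one critical point, namely $v=H/k-\frac12$.
It is nondegenerate, and the critical value is $\frac k2e^{2H/k-1}$.

Interpolating between (a) and (b) of Proposition~\ref{prop:red}, we find that $-t^{-4}\ep^{-2}\mathcal F$ differs from this function by $\cO(\ep^{\nu/3})$ in the $C^2$ norm with respect to $v$.
Therefore it also has a unique critical point $v(\mathbf x')$.
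This point is nondegenerate and depends smoothly on $\mathbf x'$.
The critical value is
\[
\frac k2e^{2H(\mathbf x')/k-1}+o(1),
\]
uniformly on $\cK$.
Minimize this value over the compact set $\cK$.
It equals $k/(2e)+o(1)$ where $H=0$, and is at least $k/(2e)+1/e-o(1)$ where $H=1$.
So the minimum is attained in the open subset $\{H<1\}$ of $\{\mu=k\}$.
We obtain a critical point of $\mathcal F$, and by (c) a smooth solution of degree $k$, with
\[
\A=2k\Area(N)-\Big(\frac k{2e}+o(1)\Big)t^4e^{-2L},\qquad L\asymp k/t^4 .
\]
Its spinor is nonzero by \eqref{spinoreq}.
Reversing the orientation of $N$ gives the negative degrees.
Regime (I) yields Theorem~\ref{thm:main}, and regime (II) yields Theorem~\ref{thm:weak} in all nonzero degrees.

For degree zero, use a closed geodesic of $(S^2,h)$, which exists by Birkhoff's theorem.
With a circle as target, the equations in a given nontrivial homotopy class are linear and inhomogeneous.
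They are solvable by the real version of Lemma~\ref{lem:flat}(i).
By \S\ref{ss:geod}, composition with the geodesic gives a nonconstant solution of degree zero.
\qed

\subsection{}
Corollary~\ref{cor} follows from \S\ref{ss:geod}.
Complex projective spaces and Grassmannians are simply connected, and their second homotopy group is generated by a totally geodesic projective line.
Every symmetric space of compact type admits a totally geodesic immersion of a round two-sphere \cite{He}, and a map of degree $k$ into this sphere has $\int|d\phi|^2\ge2|k|\Area(S^2)$.
\qed

\section{Proof of Lemma~\ref{lem:sep}}\label{sec:sep}

In this section constants may depend on $\delta$.
Fix a configuration in $\cK$.
Since $H\ge0$, no other configuration of $k$ particles can lower $H$ by more than $1$.
Put $L_r=\log(1/r)\le L/10$ and write
\[
H=\sum_ig_i+\cN+\mathrm{Ent},
\]
where
\[
g_i=(L-L_r)|q_i|^2+\ell(x_i),\qquad
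\mathrm{Ent}=\frac\mu2\log\frac\mu k-\sum_i|q_i|^2\log|q_i| .
\]
By Lemmas~\ref{lem:self} and~\ref{lem:L}, $g_i\gtrsim\lambda|q_i|^2$.
For fixed positions, $\cN$ is a quadratic form in the charges.
Its diagonal blocks are $O(\lambda)$ by \eqref{log} and \eqref{B}.
If $n$ particles are changed, and their old and new masses add up to $\mu'\lesssim k$, then $\mathrm{Ent}$ changes by $O(n+\mu'\log\lambda)$.

\medskip
\textbf{Step 1: The charges are comparable.}
Let $e$ be a charge at $z_i$ of length $\lambda^{-1/4}|q_i|$, with $\gamma$-component zero and with $c$-component orthogonal to $c_i$ in $\CC=\R^2$.
Replace $x_i$ by $(z_i,q_i\pm e,0)$ and average over the two signs.
The terms linear in $e$ cancel, and by Lemma~\ref{lem:self} the new self-energy is at most $C\lambda^{1/2}|q_i|^2$.
We obtain
\begin{equation}\label{lbound}
\ell(x_i)\le C\lambda^{1/2}|q_i|^2+C .
\end{equation}

Next multiply $(q_i,\beta_i)$ by $s\in\{0,1,2\}$ and call the resulting values $H_s$.
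Here $s=0$ means that the particle is deleted.
Apart from $\mathrm{Ent}$, $H_s$ is a quadratic polynomial in $s$.
Its leading coefficient is at most $C\lambda|q_i|^2+C$ by \eqref{lbound}.
As $H_1\le1$ and $H_2\ge0$, we get $H_0\le C\lambda|q_i|^2+C$.

Let $q_j$ be a largest charge, so that $|q_j|\ge1$, and let $i\ne j$.
Delete $x_i$ and replace $x_j$ by two copies of $(z_j,q_j/2,\beta_j/2)$.
The splitting leaves $\cN$ unchanged and halves $g_j$.
There are again $k$ particles, so
\[
0\le C\lambda|q_i|^2+C-C^{-1}\lambda|q_j|^2 .
\]
Thus $|q_i|\gtrsim|q_j|$.
Since $\mu=k$, it follows that $|q_i|\asymp1$ for all $i$.
Now \eqref{lbound} and Lemma~\ref{lem:self} give $|c_i|\gtrsim\lambda^{-1/4}$ and $|\beta_i|\lesssim\lambda^{1/8}$.
Only the separation remains to be shown.

\medskip
\textbf{Step 2: Choice of a cluster.}
Suppose that $\dist(z_1,z_2)<e^{-\delta\lambda}$, and use the coordinate $\zeta$ centered at $z_1$.
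Let $T=\lambda^{1/5}$.
There are $\gtrsim\lambda/T$ disjoint annuli
\[
\{se^{-2T}<|\zeta|<se^{2T}\}\qquad\text{with}\qquad e^{-\delta\lambda/2}\le s\le e^{-\delta\lambda/4}.
\]
Since $k\le\lambda$, one of them contains $O(T)$ particles.
Fix it and put $L_s=\log(1/s)$.
By the pigeonhole principle its part $\{se^{-2T}<|\zeta|<se^{-T}\}$ contains an annulus $\{s_1<|\zeta|<(1+C^{-1})s_1\}$ without particles.

The \emph{cluster} consists of the $n\ge2$ particles in $\{|\zeta|\le s_1\}$.
From now on sums run over the cluster.
Let $q_*=\frac1n\sum q_i$ be its mean charge, and let
\[
\mathcal I=(L-L_r)\sum|q_i|^2+\Big\|\sum V_i^r\Big\|_A^2
\]
be its internal energy.

\medskip
\textbf{Step 3: A competitor.}
Replace the cluster by $n$ particles with $\beta=0$, placed independently and uniformly on the circle $|\zeta|=s$.
Their charges are $q_i'=q_*+e_i$.
If the $c$-component of $q_*$ has modulus at least $\lambda^{-1/4}$, take $e_i=0$.
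Otherwise let $e_i$ run through $(2\lambda^{-1/4},0)$ times the $n$-th roots of unity.
In both cases the total charge is preserved, and
\[
\sum|q_i'|^2=n|q_*|^2+O(n\lambda^{-1/2}).
\]
Each new self-energy is at most $C\lambda^{1/2}$, and each old one is at least $-C$.

Because the total charge is preserved, \eqref{B} shows that the $B$-terms change by $o(1)$.
By \eqref{move}, so does the remaining interaction with the particles outside $\{|\zeta|<se^{2T}\}$.
There are $O(T)$ other particles outside the cluster.
For each of them, say $q_j$, the logarithm of the distance to an old particle of the cluster is $-L_s+O(T)$, thanks to the empty annulus.
The same holds in the mean for a new particle.
By \eqref{log}, the old interaction and the expected new one both equal $2L_s\la nq_*,q_j\ra+O(nT)$.
So the $O(T)$ particles contribute a change of $O(nT^2)$.

Let $\mathcal I'$ be the expected internal energy of the new particles.
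As $T^2\le\lambda^{1/2}$, the expected change of $H$ is at most $\mathcal I'-\mathcal I+Cn\lambda^{1/2}$.
Hence
\begin{equation}\label{nogain}
\mathcal I-\mathcal I'\le Cn\lambda^{1/2}.
\end{equation}
Moreover, \eqref{log} and $n\le\lambda$ give
\begin{equation}\label{Inew}
\mathcal I'\le(L-L_s)\,n|q_*|^2+(L_s+C)\,n^2|q_*|^2+Cn\lambda^{1/2}.
\end{equation}

\medskip
\textbf{Step 4: The competitor is better.}
Assume first that $\sum|q_i|^2\ge2n|q_*|^2$.
On $\{|\zeta|>se^{-T/2}\}$ the field $\sum V_i^r$ differs by $O(ne^{-T/2})$ in $L^2$ from the field of a single charge $nq_*$ at $z_1$.
Integrating only over this region, we get
\[
\mathcal I\ge\tfrac9{10}L\sum|q_i|^2+\big(L_s+\tfrac12T-C\big)n^2|q_*|^2-o(1).
\]
With \eqref{Inew} this gives $\mathcal I-\mathcal I'\ge\frac25L\sum|q_i|^2-Cn\lambda^{1/2}\gtrsim n\lambda$, contradicting \eqref{nogain}.

In the remaining case $|q_*|\gtrsim1$.
We decompose the logarithm into discs, in the manner of Fefferman--de la Llave \cite{FL}.
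With Euclidean discs in the coordinate $\zeta$, put
\[
P(R)=\frac1{\pi R^2}\int_\CC\Big|\sum q_i\mathds 1_{B_R(z_i)}\Big|^2 .
\]
Two discs of radius $R$ with centers at distance $d$ overlap in a fraction $1-O(d/R)$ of their area, and are disjoint if $d>2R$.
All distances in the cluster are at most $2se^{-T}$.
So \eqref{log} implies
\[
\Big\|\sum V_i^r\Big\|_A^2=(L_s+T)\,n^2|q_*|^2+\int_r^{se^{-T}}P(R)\,\frac{dR}R+O(n^2).
\]
By the Cauchy--Schwarz inequality,
\[
P(R)\ge n^2|q_*|^2\,\frac{\pi R^2}{\big|\bigcup B_R(z_i)\big|}\ge n|q_*|^2 .
\]
If $R\ge Ce^{-\delta\lambda}$, the discs around $z_1$ and $z_2$ share at least half their area, and the bound improves to $(n+\frac12)|q_*|^2$.
This happens on a part of the range of integration of logarithmic length at least $\delta\lambda/3$.
Using also $\sum|q_i|^2\ge n|q_*|^2$, we arrive at
\[
\mathcal I\ge(L-L_s-T)\,n|q_*|^2+(L_s+T)\,n^2|q_*|^2+\frac{\delta\lambda}6|q_*|^2-Cn^2 .
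\]
Subtracting \eqref{Inew} yields
\[
\mathcal I-\mathcal I'+Cn\lambda^{1/2}\ge\Big(Tn(n-1)+\frac{\delta\lambda}6\Big)|q_*|^2-Cn^2\gtrsim Tn^2+\lambda\ge2n\lambda^{3/5}.
\]
For large $\lambda$ this again contradicts \eqref{nogain}.
The lemma is proved.
\qed

\end{document}
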